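\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\br}{\operatorname{br}}
\newcommand{\QED}{\hfill\qedsymbol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Bootstrap percolation on trees of small branching number]
{Bootstrap percolation on trees of small branching number: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $k$-neighbor bootstrap percolation, the vertices of a graph start out
occupied independently with probability $p$, and any vertex with at least $k$
occupied neighbors becomes occupied too. Balogh, Peres and Pete proved that if
an infinite tree has branching number less than $k$, then for every $p<1$ some
vertex almost surely stays vacant. We give a short proof, in which one cutset
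defines a weight on the vertices, a deepest-vertex choice produces a finite set
that cannot be invaded, and one summation bounds its size. The same
construction shows that the infimum of the branching numbers of trees with no
such set of size at most $N$ is $k-\Theta(k^{-N/2})$. This closes a gap left
open in the original paper.
\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}

Let $T$ be an infinite, locally finite tree and let $k$ be a positive integer.
Declare each vertex occupied with probability $p$ and vacant otherwise,
independently. In {\bf bootstrap percolation}, occupied vertices stay occupied,
and in each round every vacant vertex with at least $k$ occupied neighbors
joins them. The {\bf critical probability} $p(T,k)$ is the infimum of those $p$
for which, with positive probability, every vertex is eventually occupied.

Fix a root $o$. We write $|v|$ for the level of $v$, that is, its distance from
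$o$, and $T_v$ for the set consisting of $v$ and its descendants. A
{\bf cutset} is a set $\Pi$ of non-root vertices that meets every infinite
self-avoiding path from $o$. The {\bf branching number}, introduced by Lyons
\cite{Ly}, is
\begin{equation}\label{br}
\br(T)=\sup\Bigl\{\lambda\geq 1:\
\inf_{\Pi}\sum_{w\in\Pi}\lambda^{-|w|}>0\Bigr\},
\end{equation}
where $\Pi$ ranges over cutsets. There is a standard equivalent definition by
flows \cite{Ly,LP}, and our proof works directly from either one; see Remark~1.
Our aim is a simple proof of the main theorem of \cite{BPP}.

\begin{theorem}[Balogh, Peres and Pete]\label{main}
Every infinite, locally finite tree $T$ with $\br(T)<k$ has $p(T,k)=1$.
\end{theorem}

The tree may have leaves and unbounded degrees. The obstacles to the spread of
occupation are the following sets, also taken from \cite{BPP}.

\begin{definition}
An {\bf $r$-fort} is a nonempty connected set of vertices, none of which has
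more than $r$ neighbors outside the set.
\end{definition}

An initially vacant $(k-1)$-fort stays vacant, since none of its vertices can
be the first to become occupied. As in \cite{BPP}, we prove Theorem~\ref{main}
by finding infinitely many disjoint $(k-1)$-forts of bounded size.

The forts we find turn out to have a very restricted shape, and this gives a
sharp quantitative version. Let $\gamma_r(N)$ be the infimum of $\br(T)$ over
infinite trees with no $r$-fort of size at most $N$. The estimates
\[
2-\frac{c}{\log N}\leq\gamma_1(N)\leq 2-2^{-(1+o(1))N/2}
\]
appear among the open problems of \cite[Section 5]{BPP}. We show that the
upper one is the truth.

\begin{theorem}\label{sharp}
For every $k\geq2$ there are constants $c_k,C_k>0$ such that, for all
$N\geq 2k$,
\[
c_k\,k^{-N/2}\leq k-\gamma_{k-1}(N)\leq C_k\,k^{-N/2}.
\]
\end{theorem}

Section~\ref{trees} contains the entire proof of Theorem~\ref{main}.
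Section~\ref{small} is needed only for Theorem~\ref{sharp}.
\medskip

The model goes back to Chalupa, Leath and Reich \cite{CLR}, who studied it on
regular trees. The hypothesis of Theorem~\ref{main} cannot be relaxed:
Bollob\'as, Gunderson, Holmgren, Janson and Przykucki \cite{BGHJP} constructed,
for each $k\geq2$, bounded-degree trees with branching number $k$ and
arbitrarily small $p(T,k)$.

The only earlier proof of Theorem~\ref{main} that we know is the one in
\cite{BPP}. It first uses a recursive coloring (the Blue Lemma) to find a fort
below any vertex with few descendants $R$ levels down. It then bounds the size
of that fort, so that the absence of small forts forces growth at a suitable
scale $R$. Finally, it builds a flow to infinity, $R$ levels at a time, and
checks the capacities. We need no recursive coloring, auxiliary scale, growth
estimate or flow construction.

Besides the reduction to bounded forts, we borrow two things from \cite{BPP}.
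One is the way a fort is recognized in the Blue Lemma: its top vertex may lose
$k-2$ children, and its other vertices $k-1$. The other is the rescaled cutset
sum of a subtree, a standard weight that is used there for a different result,
the pruning theorem. The new step is to cut the tree where this weight reaches
$1$ and to take the deepest possible top vertex. The size of the fort then
follows from a single sum.

\section{General infinite trees}\label{trees}

\noindent{\it Proof of Theorem \ref{main}.}
Fix $\lambda$ with $\br(T)<\lambda<k$. Since $\br(T)\geq1$, we have $\lambda>1$
and $k\geq2$. Given $n\geq0$, choose a cutset $\Pi$ with
$\sum_{w\in\Pi}\lambda^{-|w|}<\lambda^{-n-1}$, and give each vertex $v$ the
weight $m(v)=\sum_{w\in\Pi\cap T_v}\lambda^{|v|-|w|}$. Then
\begin{equation}\label{rec}
\lambda\, m(v)=\sum_{u\text{ child of }v}m(u)\qquad\text{for }v\notin\Pi.
\end{equation}
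Call $v$ {\bf light} if $m(v)<1$, and {\bf heavy} otherwise. All vertices of
$\Pi$ are heavy, and all vertices on levels $0,\dots,n+1$ are light. Let $S$ be
the connected component of light vertices containing the root. It avoids $\Pi$,
so it is finite by K\"onig's lemma.

{\it Let $x$ be a deepest vertex of $S$ among those with at most $k-2$ heavy
children, and put $F=S\cap T_x$.} Every vertex on level $n$ is a candidate, so
$x$ exists and $|x|\geq n$.

Each $v\in F\setminus\{x\}$ has exactly $k-1$ heavy children: at least $k-1$ by
the choice of $x$, and fewer than $k$ by (\ref{rec}), as $\lambda m(v)<k$.
These are its only neighbors outside $F$. The neighbors of $x$ outside $F$ are
its parent, if any, and at most $k-2$ heavy children. Hence $F$ is a
$(k-1)$-fort.

Now sum (\ref{rec}) over $v\in F$, and write $M=\sum_{v\in F}m(v)$. The
children appearing on the right are the vertices of $F\setminus\{x\}$ and
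$(k-1)(|F|-1)$ heavy vertices, so
\[
\lambda M\geq M-m(x)+(k-1)(|F|-1).
\]
Since $m(x)<1$ and $M<|F|$, we get $(k-1)(|F|-1)<(\lambda-1)|F|+1$, that is,
\begin{equation}\label{size}
|F|<\frac{k}{k-\lambda}.
\end{equation}

As $n$ was arbitrary, $T$ contains infinitely many disjoint $(k-1)$-forts
satisfying (\ref{size}). For $p<1$ they are initially vacant independently,
each with probability at least $(1-p)^{k/(k-\lambda)}>0$. Almost surely one of
them is, and it stays vacant forever. Thus $p(T,k)=1$.\QED
\medskip

\noindent{\bf Remark 1.} In \cite{BPP}, $\br(T)$ is defined as the supremum of
those $\lambda\geq 1$ for which a nonzero flow goes from $o$ to infinity when
the edge above each $v$ has capacity $\lambda^{-|v|}$. With that definition one
can avoid even the max-flow min-cut theorem. Put $m=1$ on a level $L$, and
$m(v)=\min\{1,\lambda^{-1}\sum_u m(u)\}$ above it, where $u$ runs over the
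children of $v$. For $v\neq o$, the number $\lambda^{-|v|}m(v)$ is the largest
amount that can flow through $v$ to level $L$. If $\lambda>\br(T)$, it tends to
$0$ as $L\to\infty$, since otherwise a subsequential limit would be a nonzero
flow to infinity. So for large $L$, levels $0,\dots,n+1$ are light, level $L$
is heavy, and (\ref{rec}) holds at light vertices. The proof uses nothing else
about $m$.

\section{Small forts}\label{small}

The bound (\ref{size}) already gives $\gamma_{k-1}(N)\geq k-k/(N+1)$. To reach
the exponential rate, we show that $F$ consists of short paths hanging from
$x$.

\begin{lemma}\label{spider}{\bf (Spider Lemma)}
Suppose that $\max\{\br(T),\,k-\frac12\}<\lambda<k$, and put
$\varepsilon=k-\lambda$. Then $T$ has a $(k-1)$-fort with fewer than
$2\log_\lambda(1/\varepsilon)+6$ vertices.
\end{lemma}

\begin{proof}
Take $m$, $x$ and $F$ from the proof of Theorem~\ref{main}, and let $g=1-m$.
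Every $v\in F\setminus\{x\}$ has $k-1$ heavy children, so
\[
m(v)\geq\frac{k-1}{\lambda}>1-\frac1k\geq\frac12,
\qquad\text{and hence}\qquad 0<g(v)<\frac1k .
\]
The light children of $v$ obey the same bounds, and their total weight is at
most $\lambda m(v)-(k-1)<1$. So $v$ has at most one light child $u$, and if it
has one, then $g(u)\geq\lambda g(v)+\varepsilon$.

Thus $F\setminus\{x\}$ is a disjoint union of downward paths, which we call
legs, one starting at each light child of $x$. Suppose a leg starts at $v$ and
has $t$ vertices. At its last vertex, $g$ is at least $\lambda^{t-1}g(v)$, and
also at least $\lambda^{t-2}\varepsilon$ if $t\geq2$. Therefore, for all
$t\geq1$,
\begin{equation}\label{leg}
\lambda^{t-1}g(v)<\frac1k
\qquad\text{and}\qquad
t<h:=1+\log_\lambda(1/\varepsilon).
\end{equation}

The vertex $x$ together with some of the legs is a $(k-1)$-fort, provided that
at most $k-2$ children of $x$ are left out. Let $d$ be the number of children
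of $x$. If $d\leq k$, keep two legs, or all of them if there are fewer than
two. This gives a fort of size less than $2h+1$.

Suppose that $d\geq k+1$. Each child of $x$ has $g<1/k$, and by (\ref{rec})
these $d$ values add up to $d-\lambda m(x)>d-k$. Hence
$d<k^2/(k-1)\leq k+2$. So $d=k+1$, there are at least three legs, and the
values add up to more than $1$. Keep the legs starting at the three children
with the largest values of $g$. The largest value is below $1/k$, so the second
largest exceeds $(1-1/k)/k\geq 1/(2k)$. By (\ref{leg}), two of the three legs
have $\lambda^{t-1}<2$, which forces $t\leq2$ because $\lambda>3/2$. This gives
a fort of size less than $h+5$.

Since $h>1$, in both cases the size is less than $2h+4$, as required.
\end{proof}

\noindent{\it Proof of Theorem \ref{sharp}.}
For the second inequality, suppose that $T$ has no $(k-1)$-fort of size at most
$N$. We may assume $\br(T)<k$. Take any $\lambda\in(\br(T),k)$ and put
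$\varepsilon=k-\lambda$. By (\ref{size}), $\varepsilon<k/(N+1)<1/2$, and so
$\lambda>kN/(N+1)$. The Spider Lemma gives
$N+1<2\log_\lambda(1/\varepsilon)+6$, whence
\[
\varepsilon<\lambda^{(5-N)/2}
\leq k^{5/2}\Bigl(1+\frac1N\Bigr)^{N/2}k^{-N/2}<2k^{5/2}\,k^{-N/2}.
\]
Letting $\lambda$ decrease to $\br(T)$, we obtain the inequality with
$C_k=2k^{5/2}$.

For the first inequality, let $\ell=\lfloor N/2\rfloor$, let $B$ be the
complete $k$-ary tree of depth $\ell$, and call the root of $B$ its center.
Assemble infinitely many disjoint copies of $B$ into a tree $T$, so that each
leaf of each copy is joined by $k$ new edges to leaves of $k$ other copies. In
$T$ the centers have degree $k$ and are at distance at least $2\ell+1$ from
each other. All other vertices have degree $k+1$. A finite $(k-1)$-fort of $T$
cannot be a single vertex, so it is a subtree with at least two leaves. These
have degree at most $k$ in $T$, so they are centers. The fort therefore has at
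least $2\ell+2>N$ vertices.

Root $T$ at the center of one copy. Every other copy is entered from the root
through one of its leaves, its entrance. The entrances of the copies directly
below a given non-root copy lie at distances $2j+1$, $0\leq j\leq\ell$, from
its own entrance, with $(k-1)k^j$ of them at distance $2j+1$. The entrances of
the $i$th generation of copies form a cutset $\Pi_i$, and
\[
\sum_{w\in\Pi_i}\lambda^{-|w|}=(k/\lambda)^{\ell+1}f(\lambda)^{i-1},
\qquad\text{where}\quad
f(\lambda)=(k-1)\sum_{j=0}^{\ell}k^j\lambda^{-2j-1}.
\]
By (\ref{br}), $\br(T)\leq\lambda$ whenever $\lambda\geq1$ and $f(\lambda)<1$.
We have $f(k)=1-k^{-\ell-1}$. Since $(k-\frac12)^2>k$, there is an $A\geq1$,
depending on $k$ but not on $\ell$, such that $|f'|\leq A$ on $[k-\frac12,k]$.
Hence $f(\lambda)<1$ at $\lambda=k-k^{-\ell-1}/(2A)$, and the first inequality
holds with $c_k=1/(2Ak)$.\QED

\section{Concluding remarks and open problems}\label{open}

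The choice of $x$ in Section~\ref{trees} does two jobs. Having at most $k-2$
heavy children makes $x$ the top of a fort. Being deepest forces every other
vertex of that fort to pass weight at least $k-1$ to the outside, while
(\ref{rec}) creates less than $\lambda-1$ of new weight at each light vertex.
The deficit of $k-\lambda$ per vertex is what keeps the fort small.
\medskip

\noindent{\bf The extremal trees.} Theorem~\ref{sharp} determines
$k-\gamma_{k-1}(N)$ up to a factor depending on $k$. {\it What is the exact
value? For large odd $N$, is it attained by the tree built in
Section~\ref{small}?}

\end{document}
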